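\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{{\mathbb F}}

\title{Error Correcting Codes from a Coloring of the Cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
Derksen proved that the best binary $h$-error correcting codes of
length $n$ have packing density at least $1/(h+1)!-o(1)$ as
$n\to\infty$. We give a short proof, by coloring all words of length
$n$ so that every color class is such a code. A change of modulus
gives his bounds for finite lengths as well.
\end{abstract}
\noindent {\it Keywords: $A(n,d)$, binary codes, colorings, packing
density, asymmetric errors.}

\section{Introduction}
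\noindent We write $A(n,d)$ for the largest number of binary words of
length $n$ with pairwise Hamming distance at least $d$, and
$A(n,d,w)$ for the same maximum among words of weight $w$. Throughout,
$h$ is a positive integer. Our aim is a short proof of Derksen's
theorem \cite[Theorem~8]{Der}: for fixed $h$ and $n\to\infty$, the
number $A(n,2h+1)$ is at least $1/(h+1)!-o(1)$ times the sphere
packing bound.

The proof in \cite{Der} builds $B_h$-sequences in the unit group of a
quotient of a polynomial ring, following Bose and Chowla \cite{BC},
and bounds the order of that group. It turns the sequences into
constant weight codes of length $n+1$, following Graham and Sloane
\cite{GS}. It then unites codes of different weights, estimates a sum
of binomial coefficients over a residue class, and deletes a
coordinate. We replace these steps by one coloring of the words of
length $n$, with at most $(h+1)p^h$ colors for any prime $p>n$. The
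only algebra needed is that a nonzero multiple of $T^{h+1}$ has degree
at least $h+1$, and the only counting is one use of the pigeonhole
principle. As in \cite{Der}, the passage to the limit needs a prime
(or prime power) close to $n$.

Both components of our color have classical sources. Checks given by
symmetric functions over a finite field go back to Varshamov's codes
for the asymmetric channel \cite{Var}, and Graham and Sloane
\cite{GS} used them for constant weight codes. The degree argument
also applies to Craig's lattices (see \cite[\S5]{LK}). Grouping the
weights in pairs is the device behind Borden's inequality, by which a
code correcting $h$ asymmetric errors has at most $(h+1)A(n,2h+1)$
words (see \cite{Bor}, \cite{Kl} and \cite[\S III]{ZJB}). These are the
closest earlier results, and Corollary~\ref{cor} below can also be
deduced by combining Varshamov's codes with Borden's inequality. Our
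contribution is to observe that these two ideas suffice for Derksen's
theorem, which we have not found in the literature, and to merge them
into one direct argument. None of the results just mentioned is
assumed.

In Section~\ref{sec2} we define and verify the coloring, and in
Section~\ref{sec3} we let $n$ tend to infinity. This completes the
proof of the main theorem. Section~\ref{sec4} is a supplement, which
recovers the bounds for finite lengths in \cite{Der}.

\section{A coloring of binary words}\label{sec2}
\noindent We identify a word of length $n$ with its support
$x\subseteq\{1,\dots,n\}$, so that its weight is $\#x$. Fix a prime
$p>n$ and put
$$
f_x=\prod_{i\in x}(1-iT)\in\F_p[T].
$$
This polynomial has degree $\#x$ and constant term $1$. It determines
$x$, because its roots are the inverses of the elements of $x$.

\begin{definition}
The {\it color} of $x$ is the pair
$$
\bigl(\,\lfloor \#x/2\rfloor \bmod (h+1),\quad f_x\bmod T^{h+1}\,\bigr).
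$$
\end{definition}

\begin{proposition}\label{prop}
Distinct words of the same color have distance at least $2h+1$.
\end{proposition}
\begin{proof}
Let $x\neq y$ have the same color, with $\#x\geq\#y$. Put
$X=x\setminus y$ and $Y=y\setminus x$. The distance between $x$ and
$y$ is $\#X+\#Y$.

The product $f_{x\cap y}\cdot(f_X-f_Y)=f_x-f_y$ is nonzero and
divisible by $T^{h+1}$. Its first factor has constant term $1$, so
$f_X-f_Y$ is a nonzero multiple of $T^{h+1}$. Its degree is at most
$\#X$, and therefore $\#X\geq h+1$.

Since $\lfloor\#x/2\rfloor\equiv\lfloor\#y/2\rfloor\pmod{h+1}$, the
difference $\#X-\#Y=\#x-\#y$ is either at most $1$ or at least $2h+1$.
In the first case $\#Y\geq h$, and in the second $\#X\geq 2h+1$. In
both cases $\#X+\#Y\geq 2h+1$.
\end{proof}

\begin{corollary}\label{cor}
For every prime $p>n$,
$$
A(n,2h+1)\geq\frac{2^n}{(h+1)p^h}.
$$
\end{corollary}
\begin{proof}
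Every $f_x$ has constant term $1$, so at most $(h+1)p^h$ colors occur.
Take the largest color class.
\end{proof}

\section{Asymptotics}\label{sec3}
\noindent The sphere packing bound and the lower limit density are
$$
B(n,h)=\frac{2^n}{\sum_{i=0}^h\binom ni},\qquad
\rho_{\rm inf}(h)=\liminf_{n\to\infty}\frac{A(n,2h+1)}{B(n,h)}.
$$
Shortened BCH codes give $\rho_{\rm inf}(h)\geq 1/(2^hh!)$. The factor
$2^h$ comes from rounding $n$ up to a power of $2$. In
Corollary~\ref{cor} we only have to round up to a prime.

The prime number theorem states that the number $\pi(t)$ of primes up
to $t$ satisfies $\pi(t)\sim t/\log t$ (see \cite[Theorem~6]{HW}).
Hence $\pi((1+\varepsilon)n)>\pi(n)$ for every fixed $\varepsilon>0$
and all large $n$. So the least prime $p>n$ satisfies $p/n\to1$.

\begin{theorem}[Derksen]\label{main}
For every $h\geq1$,
$$
\rho_{\rm inf}(h)\geq\frac1{(h+1)!}.
$$
\end{theorem}
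\begin{proof}
Let $p$ be the least prime exceeding $n$. By Corollary~\ref{cor},
\[
\frac{A(n,2h+1)}{B(n,h)}\geq\frac{\binom nh}{(h+1)p^h}
\longrightarrow\frac1{(h+1)\,h!}\qquad(n\to\infty).\qedhere
\]
\end{proof}

\section{Bounds for finite lengths}\label{sec4}
\noindent The modulus $T^{h+1}$ is enough for Theorem~\ref{main}. The
table of codes in \cite{Der} gains a further factor $1+o(1)$ from
other moduli, and we now recover this gain.

Let $q$ be a prime power. For $P\in\F_q[T]$ let $\mu(P)$ be the order
of the unit group $(\F_q[T]/P)^\star$. A sequence in an abelian group
is a {\it $B_h$-sequence} if a product of $h$ of its terms, with
repetitions allowed, determines the multiset of indices used. Let
$c(n,h)$ be the least order of an abelian group containing a
$B_h$-sequence of length $n$. The group in the next proof is that of
\cite[Theorem~5(b)]{Der}.

\begin{theorem}\label{finite}
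Let $a_1,\dots,a_n\in\F_q$ be distinct, let $P\in\F_q[T]$ have degree
$h+1$ and no zero among the $a_i$, and put $g=\mu(P)/(q-1)$. Then
$c(n+1,h)\leq g$, and for all integers $u$ and $0\leq w\leq n+1$,
\begin{align}
A(n,2h+1)&\geq\frac1g\sum_{j\equiv u\ (\mathrm{mod}\ 2h+2)}
\binom{n+1}{j},\label{eq1}\\
A(n+1,2h+2,w)&\geq\frac1g\binom{n+1}{w}.\label{eq2}
\end{align}
\end{theorem}
\begin{proof}
The group $G=(\F_q[T]/P)^\star/\F_q^\star$ has order $g$. Suppose that
$F$ and $F'$ are products of at most $h$ factors $T-a_i$ and have the
same class in $G$. For some $\lambda\in\F_q^\star$, the polynomial
$F-\lambda F'$ is a multiple of $P$ of degree at most $h$. So it is
zero, and $F=F'$ because both are monic. Thus $1,T-a_1,\dots,T-a_n$ is
a $B_h$-sequence in $G$, and $c(n+1,h)\leq g$.

Keep only the words of weight congruent to $u$ or $u-1$ modulo $2h+2$.
By Pascal's rule, their number is the sum in \eqref{eq1}. Color such a
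word $x$ by the class of $\prod_{i\in x}(T-a_i)$ in $G$. Let $x\neq y$
have the same color, with $\#x\geq\#y$. Cancelling the common factors
and applying the first paragraph gives $\#(x\setminus y)\geq h+1$.
Also $\#x-\#y$ is at most $1$ or at least $2h+1$. As in
Proposition~\ref{prop}, the distance is at least $2h+1$. The largest
color class gives \eqref{eq1}.

For \eqref{eq2}, keep only the $\binom{n+1}{w}$ words of weight $w$ or
$w-1$, take the largest color class, and append the bit that makes
each weight $w$. The distances are now even, and so at least $2h+2$.
\end{proof}

Let $\mu(q,n,m)$ be the least value of $\mu(P)$ over the polynomials
of degree $m$ with no zero in a given $n$-element subset of $\F_q$.
Theorem~\ref{finite} contains both parts of \cite[Theorem~7]{Der}:
$$
c(q+1,h)\leq\frac{\mu(q,q,h+1)}{q-1},\qquad
c(n+1,h)\leq\mu(q,n+1,h)\quad(n+1\leq q).
$$
For the first, take $n=q$. For the second, let $Q$ have degree $h$ and
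no zero among the distinct points $a_0,\dots,a_n$, and take
$P=(T-a_0)Q$, so that $g=\mu(Q)$.

The values of $\mu(q,n,m)$ were found in \cite[Lemma~6]{Der} by a
series of exchanges of factors. A single comparison is enough.

\begin{lemma}
Let $2\leq m\leq q$ and $s=q-n\geq0$. Then $\mu(q,n,m)$ is as follows.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{||l|l||}
\hline\hline
case & $\mu(q,n,m)$\\
\hline
$s\geq m$ & $(q-1)^m$\\
$s<m$, $m-s$ even & $(q-1)^s(q^2-1)^{(m-s)/2}$\\
$0<s<m$, $m-s$ odd & $q(q-1)^s(q^2-1)^{(m-s-1)/2}$\\
$s=0$, $m$ odd & $(q^2-1)^{(m-3)/2}(q^3-1)$\\
\hline\hline
\end{tabular}
\end{center}
\end{lemma}
\begin{proof}
Let $P$ have degree $m$, with $k_d$ distinct monic irreducible factors
of degree $d$. By the Chinese remainder theorem,
$\mu(P)=q^m\prod_d(1-q^{-d})^{k_d}$. Suppose that the sequence
$(k'_1,k'_2,\dots)$ of another polynomial $P'$ of degree $m$ first
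differs from $(k_1,k_2,\dots)$ at $d$, and that $k'_d<k_d$. As $P'$
has at most $m/2\leq q-1$ irreducible factors of degree above $d$,
Bernoulli's inequality gives
$$
\frac{\mu(P')}{\mu(P)}\geq\frac{(1-q^{-d-1})^{q-1}}{1-q^{-d}}>1.
$$
So we must maximize $(k_1,k_2,\dots)$ lexicographically. There are $s$
permitted linear factors and $q(q-1)/2\geq m/2$ irreducible
quadratics. In the first three cases we take $k_1=\min(s,m)$ and
$k_2=\lfloor(m-k_1)/2\rfloor$, and repeat a linear factor if one
degree is left over. In the last case a factor of odd degree at least
$3$ is forced, so the best choice is $k_2=(m-3)/2$ and $k_3=1$.
\end{proof}

For example, take $n=279$, $h=2$ and $q=281$. The third row, with
$m=3$ and $s=2$, gives $g=281\cdot280$. For some $u$ the sum in
\eqref{eq1} is at least $2^{280}/6$, so
$$
\log_2A(279,5)\geq280-\log_2(6\cdot281\cdot280)=261.1513\ldots,
$$
which is the first entry of the table in \cite{Der}.

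\end{document}
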